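\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rel}{\mathrel{\diamond}}

\title{On the factorization into generalized Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reutenauer showed that generalized Lyndon words factorize the free monoid, and Dolce, Restivo and Reutenauer found a combinatorial proof of this theorem.
We give a proof of a few lines, which yields existence and uniqueness together.
Its only ingredient is that an infinite word $x$ compares with $ux$ as it does with $u^\omega$.
The same observation leads to one short proof of their two theorems on the first factor, for the classical and for the alternating order.
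\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Lyndon word} is a nonempty word which is lexicographically smaller than all its nontrivial rotations.
By the theorem of Chen, Fox and Lyndon~\cite{CFL}, each word has exactly one nonincreasing factorization into such words.
Reutenauer~\cite{R} let the order of the letters depend on the position at which they are compared.
He showed that the resulting \emph{generalized Lyndon words} form a Hall set, so that the factorization theorem remains true.

Dolce, Restivo and Reutenauer~\cite[Theorem 16]{DRR} proved this theorem without Hall sets.
They first establish the equivalence of four inequalities among $u^\omega$, $v^\omega$, $(uv)^\omega$ and $(vu)^\omega$~\cite[Lemma 11]{DRR}.
This step uses the theorem of Fine and Wilf, the description of commuting words, a lemma on fractional powers and a discussion of three cases.
They then characterize generalized Lyndon words by their suffixes, prove existence by induction, and prove uniqueness by a separate descent along the factors.
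Theirs is the simplest proof that we know of; the later papers~\cite{BW,HKYS,PZ} refer to it or to~\cite{R}.

In this paper we prove the factorization theorem (Theorem~\ref{theo:factorization}) directly from the definitions and from the three-line Lemma~\ref{lem:fixed}.
No result on periods, commutation or fractional powers is needed, and a single equivalence gives both existence and uniqueness.

Two of the ingredients are known.
Taking as last factor the shortest suffix with least $\omega$-power is the idea of the existence proofs in~\cite{R,DRR}; for the classical order see~\cite{D}.
Lemma~\ref{lem:fixed} is proved by Burcroff and Winsor~\cite[Lemma 4]{BW} and remarked by Postic and Zamboni~\cite[after Lemma 2.1]{PZ}.
In both papers it serves to factorize infinite words, in addition to the four-inequality lemma and to the theorem for finite words, which are taken as known.
Our point is that it can replace the former and that it suffices for the latter.

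The longest proof in~\cite{DRR} is that of its Theorem 33, which describes the first factor for the alternating order and underlies the linear-time algorithm of~\cite{HKYS}.
It goes through a series of lemmata on the parity of borders, prefixes and fractional powers.
In Section~\ref{sec:special} we derive this theorem, together with its classical counterpart~\cite[Theorem 20]{DRR}, from the monotonicity of the maps $x \mapsto ux$ (Theorem~\ref{theo:first}).
Section~\ref{sec:remarks} discusses the scope of the two proofs.

\section{Definitions and notations}
\label{sec:def}

Let $A$ be an alphabet, finite or not.
We write $A^*$, $A^+$ and $A^\omega$ for the sets of finite, nonempty finite, and infinite words over $A$.
The empty word is $1$ and the length of $w$ is $|w|$.
A prefix or suffix of $w$ is \emph{nontrivial} if it differs from $1$, and \emph{proper} if it differs from $w$.
A factorization $w=uv$ is \emph{nontrivial} if $u,v \in A^+$.
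For $u \in A^+$ we put $u^\omega = uuu\cdots$.
Thus
$$
 u\,u^\omega = u^\omega \qquad \mbox{and} \qquad v\,(uv)^\omega = (vu)^\omega .
$$

\section{Generalized lexicographical order}
\label{sec:order}

\begin{definition}
Let $<_1, <_2, \ldots$ be total orders on $A$.
If $x, y \in A^\omega$ first differ at position $n$, where they have the letters $a$ and $b$ respectively, we put $x<y$ when $a <_n b$.
This total order on $A^\omega$ is called a \emph{generalized lexicographical order}.
\end{definition}

The order is \emph{classical} if all the $<_n$ coincide, and \emph{alternating} if each $<_{n+1}$ is the opposite of $<_n$.
We fix an arbitrary generalized lexicographical order, and let $\diamond$ stand for any one of the relations $<$, $=$, $>$.

\begin{lemma}
\label{lem:fixed}
For $u \in A^+$ and $x \in A^\omega$, one has $u^\omega \rel x$ if and only if $ux \rel x$.
\end{lemma}
\begin{proof}
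If $u^\omega = x$, then $ux = x$.
Otherwise, let $p$ be the longest common prefix of $u^\omega$ and $x$.
Both $u^\omega = uu^\omega$ and $ux$ begin with $up$, which is longer than $p$.
Hence they first differ from $x$ at the same position, and by the same letter.
\end{proof}

\section{Generalized Lyndon words}
\label{sec:words}

\begin{definition}
A word $w \in A^+$ is a \emph{generalized Lyndon word} if $(vu)^\omega > w^\omega$ for every nontrivial factorization $w=uv$.
A \emph{Lyndon factorization} is a factorization $\ell_1 \cdots \ell_n$, with $n \ge 0$, into generalized Lyndon words satisfying $\ell_1^\omega \ge \cdots \ge \ell_n^\omega$.
\end{definition}

\subsection{Factorization into generalized Lyndon words}

\begin{theorem}[\cite{R,DRR}]
\label{theo:factorization}
Every word of $A^*$ has exactly one Lyndon factorization.
\end{theorem}
\begin{proof}
For $w \in A^+$, consider the nontrivial suffixes $s$ of $w$ for which $s^\omega$ is least, and let $\lambda(w)$ be the shortest of them.
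We claim that, for $u \in A^*$ and $z \in A^+$,
\begin{equation}
\label{eq:key}
 \lambda(uz) = z
 \quad \Longleftrightarrow \quad
 \begin{cases}
  z \mbox{ is a generalized Lyndon word, and} \\
  u = 1 \mbox{ or } \lambda(u)^\omega \ge z^\omega .
 \end{cases}
\end{equation}
Put $x = z^\omega$.
By Lemma~\ref{lem:fixed}, the left side says that the nontrivial suffixes $s$ of $uz$ satisfy $sx > x$ when $|s|<|z|$, and $sx \ge x$ when $|s|>|z|$.
\begin{itemize}
 \item The shorter suffixes come from the nontrivial factorizations $z = rs$, and $sx = (sr)^\omega$.
 So the first requirement is the definition of a generalized Lyndon word.
 \item The longer ones are the words $s = tz$, with $t$ a nontrivial suffix of $u$, and $sx = tx$.
 By Lemma~\ref{lem:fixed}, the second requirement is that $t^\omega \ge x$ for all these $t$, that is, $u=1$ or $\lambda(u)^\omega \ge x$.
\end{itemize}
This proves~\eqref{eq:key}.
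By induction on $n$, taking $u = \ell_1 \cdots \ell_{n-1}$ and $z = \ell_n$, it follows that a factorization $\ell_1 \cdots \ell_n$ into nonempty words is a Lyndon factorization if and only if
$$
 \ell_i = \lambda(\ell_1 \cdots \ell_i) \qquad \mbox{for } i = 1, \ldots, n.
$$
A word $w$ has exactly one factorization of the latter kind: remove the suffix $\lambda(w)$, and repeat until nothing is left.
\end{proof}

\begin{example}
Take the alternating order with $a <_1 b$, and $w = abaab$.
The suffixes of $w$ give
$(ab)^\omega < (abaab)^\omega < (aab)^\omega < b^\omega < (baab)^\omega$,
so that $\lambda(w) = ab$.
Next $\lambda(aba) = aba$, and the Lyndon factorization of $w$ is $(aba)(ab)$.
\end{example}

The proof also contains both descriptions of the last factor given in~\cite[Corollaries 17 and 18]{DRR}.

\begin{corollary}
The last factor in the Lyndon factorization of $w \in A^+$ is $\lambda(w)$.
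No longer suffix of $w$ is a generalized Lyndon word.
\end{corollary}
\begin{proof}
The first assertion was shown above.
A longer suffix $s$ satisfies $\lambda(s) = \lambda(w) \neq s$, and we apply~\eqref{eq:key} with $u=1$ and $z=s$.
\end{proof}

\subsection{Characterization of generalized Lyndon words}

The results from which~\cite{DRR} deduces the factorization, its Lemma 11 and Theorem 14, were not used above.
They too follow at once from Lemma~\ref{lem:fixed}.

\begin{theorem}
\label{theo:char}
For $u,v \in A^+$ one has
$$
 u^\omega \rel v^\omega
 \quad \Longleftrightarrow \quad
 (uv)^\omega \rel v^\omega
 \quad \Longleftrightarrow \quad
 (uv)^\omega \rel (vu)^\omega .
$$
Hence each of the inequalities $u^\omega < v^\omega$ and $w^\omega < v^\omega$, required for all nontrivial factorizations $w=uv$, characterizes the generalized Lyndon words $w \in A^+$.
\end{theorem}
\begin{proof}
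By Lemma~\ref{lem:fixed} with $x = v^\omega$, the first two relations are both equivalent to $ux \rel x$, since $uvx = ux$.
The second equivalence is Lemma~\ref{lem:fixed} for the word $v$ and $x = (uv)^\omega$, since $vx = (vu)^\omega$.
\end{proof}

\section{Classical Lyndon words and Galois words}
\label{sec:special}

Throughout this section the order is classical or alternating.
In the second case, generalized Lyndon words are called \emph{Galois words}~\cite{R}.
We say that $h \in A^*$ is \emph{reversing} if the order is alternating and $|h|$ is odd, and \emph{preserving} otherwise.
As noted in~\cite{DRR}, and as is clear from the definition of the order, the map $x \mapsto hx$ is strictly decreasing when $h$ is reversing and strictly increasing when $h$ is preserving.

\subsection{Characterization by the prefixes}

Call a nontrivial prefix $p$ of $w$ \emph{good} if, writing $w^\omega = py$, one has $y \le w^\omega$.
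This is an analogue for $w^\omega$ of the familiar search for the next smaller suffix (see, e.g.,~\cite{HR}).
It agrees with the two conditions on prefixes considered in~\cite{DRR}.

\begin{lemma}
\label{lem:good}
For $w = ps$ with $p \neq 1$, the following are equivalent:
\begin{enumerate}
 \item[\rm (1)] $p$ is good;
 \item[\rm (2)] $s=1$ or $p^\omega \ge s^\omega$;
 \item[\rm (3)] $p^\omega \ge w^\omega$ if $p$ is preserving, and $p^\omega \le w^\omega$ if $p$ is reversing.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $w^\omega = py$ with $y = (sp)^\omega$.
So (1) and (2) both hold if $s=1$, and are equivalent by Theorem~\ref{theo:char} otherwise.
By Lemma~\ref{lem:fixed}, $p^\omega \rel w^\omega$ means $pw^\omega \rel py$.
Cancelling $p$ turns (3) into $w^\omega \ge y$.
\end{proof}

By definition, $w \in A^+$ is a generalized Lyndon word exactly when it has no good proper prefix.
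Read through condition (3), this is Ufnarovskij's characterization of Lyndon words and its analogue for Galois words~\cite[Corollary 22 and Theorem 32]{DRR}.

\subsection{The first factor}

In view of Lemma~\ref{lem:good}, the next statement comprises Theorems 20 and 33 of~\cite{DRR}.
For the classical order only case (ii) occurs.

\begin{theorem}[\cite{DRR}]
\label{theo:first}
Let $w = g_1 \cdots g_n$ be the Lyndon factorization of a nonempty word, and let $m$ be the number of factors equal to $g = g_1$.
The shortest good prefix of $w$ is
\begin{itemize}
 \item[\rm (i)] $g^2$, if $g$ is reversing, $m$ is even and $m<n$;
 \item[\rm (ii)] $g$, in all other cases.
\end{itemize}
\end{theorem}

The proof needs one remark and one lemma.
If $g = uv$ is a nontrivial factorization of a generalized Lyndon word, the inequality $(vu)^\omega > g^\omega$ is decided within the first $|g|$ letters.
Since $vg$ begins with $vu$, we get
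\begin{equation}
\label{eq:rot}
 vgt' > gt \qquad \mbox{for all } t,t' \in A^\omega .
\end{equation}

\begin{lemma}
\label{lem:between}
Let $g$ be a generalized Lyndon word, let $x = g^\omega$, and let $y \in A^\omega$ satisfy $y \le x$.
Let $h \in A^+$.
\begin{enumerate}
 \item[\rm (a)] If $h^\omega < x$, then $hy < x$.
 \item[\rm (b)] If $h$ is a proper suffix of $g$, then $hy > gt$ for all $t \in A^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y=x$, the two assertions follow from Lemma~\ref{lem:fixed} and from~\eqref{eq:rot}.
If $h$ is not a prefix of $x$, these comparisons are decided within $h$, so they hold for every $y$.

Suppose that $x = hx'$.
As $x'$ is the $\omega$-power of a rotation of $g$, we have $y \le x \le x'$.
By monotonicity, $hx$ lies weakly between $hy$ and $hx' = x$.
In (a) we have $hx < x$, hence $hy \le hx < x$.
In (b) we have $hx > gx = x$, hence $hy \ge hx > gt$.
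\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:first}]
Put $x = g^\omega$.
If $g_i^\omega = x$, then $g_i^{|g|} = g^{|g_i|}$, so $g_i = g$ by Theorem~\ref{theo:factorization}.
Thus $w = g^m r$, where $r = g_{m+1} \cdots g_n$ and $g_i^\omega < x$ for $i>m$.
Let $k=2$ in case (i) and $k=1$ in case (ii), and write
$$
 w^\omega = g^k y, \qquad \mbox{where } y = g^{m-k} (rg^m)^\omega .
$$
If $m=n$, then $y=x$.
If $m<n$, then $y<x$.
Indeed, Lemma~\ref{lem:between}(a), applied to $h = g_n, \ldots, g_{m+1}$ in turn, gives $rg^m x = rx < x$.
Hence $(rg^m)^\omega < x$ by Lemma~\ref{lem:fixed}, and $y < g^{m-k}x = x$ because $g^{m-k}$ is preserving by the choice of $k$.

From $y \le x$ and Lemma~\ref{lem:fixed} we get $y \le g^k y$, so $g^k$ is good.
To exclude shorter prefixes, we must show that $hy > g^k y$ for every nontrivial proper suffix $h$ of $g^k$.
If $|h|<|g|$, this is Lemma~\ref{lem:between}(b).
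If $|h|>|g|$, then $h=vg$ with $v$ a nontrivial proper suffix of $g$, and it is~\eqref{eq:rot}.
If $h=g$, we are in case (i).
Then $y<x$, so $y<gy$ by Lemma~\ref{lem:fixed}, and $gy > g^2y$ since $g$ is reversing.
\end{proof}

\begin{example}
For the alternating order with $a <_1 b$, the word $w = aaab$ has Lyndon factorization $(a)(a)(ab)$, which falls under case (i).
Accordingly, $(aaba)^\omega > w^\omega > (abaa)^\omega$, so $a$ is not good and $a^2$ is.
\end{example}

\section{Remarks and open problems}
\label{sec:remarks}

Sections~\ref{sec:order} and~\ref{sec:words} use only one property of the total order on $A^\omega$: the comparison of two distinct words is determined by their prefixes up to and including the first difference.
They therefore apply unchanged to the wider class of orders studied in~\cite{PZ}.

Section~\ref{sec:special} needs in addition that each map $x \mapsto hx$ be increasing or decreasing.
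With ``preserving'' and ``reversing'' understood in this sense, Theorem~\ref{theo:first} holds for all such orders, for instance when some letters reverse the order and the others preserve it.
Without monotonicity, the shortest good prefix need not even be a power of the first factor.

\begin{example}
Take an order with $a <_1 b <_1 c$ and $a <_2 c <_2 b$.
The Lyndon factorization of $w = bcba$ is $(bcb)(a)$.
Since $(cbab)^\omega > w^\omega > (babc)^\omega$, the shortest good prefix of $w$ is $bc$.
\end{example}

Finally, \cite[Open Problem 1]{DRR} asks for an analogue of the linear-time algorithm of Duval~\cite{D}.
For Galois words one is given in~\cite{HKYS}.
The arguments above do not settle this question for an arbitrary order.

\end{document}
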